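\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eK}{\mathbf{K}}
\newcommand{\eE}{\mathbf{E}}
\newcommand{\eP}{\mathbf{\Pi}}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{\textbf{Exact Holographic R\'enyi Entropy of an Arbitrary Interval for $T\bar T$-deformed CFTs on the Sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We calculate the R\'enyi entropy of an interval in a $T\bar T$-deformed holographic CFT on a sphere, at large central charge and exactly in the deformation. The radius of the sphere, the length of the interval and the index $0<n<1$ are arbitrary. Without assuming any symmetry of the cut-off surface, we show that the backreacted cosmic brane geometry exists and is unique, and that it has no real counterpart for $n>1$. We evaluate its action directly and obtain the modular entropy and the entropic c-function as complete elliptic integrals. This solves, for $n<1$, the problem of non-antipodal endpoints raised by Donnelly and Shyam. The result interpolates between the Ryu--Takayanagi formula and a volume law, and the capacity of entanglement diverges logarithmically as $n\to1$ for every interval.
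\end{abstract}

\section{Introduction}

The $T\bar T$ flow is one of the few irrelevant deformations of a quantum field theory that can be followed to finite coupling \cite{Zam,SZ,CNST}. For a holographic CFT and one sign of the coupling, $\mu>0$, the proposed dual is AdS$_3$ gravity inside a Dirichlet wall \cite{MMV}. The wall introduces the length
\be
\epsilon=\sqrt{\frac{\mu c}{24\pi}}\, ,
\ee
and entanglement is a natural probe of this scale. In terms of the replica partition function $Z_n$, the R\'enyi entropy and the modular entropy are
\be
S_n=\frac{\log Z_n-n\log Z_1}{1-n}\, ,\qquad \tilde S_n=-n^2\p_n\Big(\frac{\log Z_n}{n}\Big)\, .
\ee

At $n=1$ the entropy of an interval is given by a geodesic ending on the wall \cite{DS,Gri,LLST}. For $n\neq1$ the geodesic becomes a cosmic brane \cite{LM,Dong}. The wall must then bend in order to keep its intrinsic metric, and finding its shape is a nonlinear problem. Allameh, Faraji Astaneh and Hassanzadeh \cite{AFH} evaluated the gravitational action for an interval on the plane to first order in $\mu$. Other first-order results are in \cite{CCH,JKN}. For the opposite sign of the coupling, Lai, Wang and Xu \cite{LWX} derived an integral representation with holes cut around the endpoints and studied its saddles at small coupling.

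The solutions known to us that are exact in both $\mu$ and $n$ rely on rotational symmetry about the endpoints. The main example is that of Donnelly and Shyam \cite{DS}, for two antipodal points on a sphere. They raised the problem of non-antipodal points, where this symmetry is lost.

Our goal is to solve that problem. Measure lengths in units of $\epsilon$, let the sphere have radius $r$, and let the interval have length $0<\ell\leq\pi r$. Put
\be
k=\frac1{r^2}\, ,\qquad \kappa=\sqrt{1+k}\, ,\qquad \Omega(z)=\sqrt{(z+\alpha^2)(z+\beta^2)}\, ,
\ee
\be\label{Legendre}
\CL(z)=2\sqrt{\frac{z+\beta^2}{(z+\alpha^2)(k+\alpha^2)}}\;
\eP\left(\frac{\alpha^2-\beta^2}{\alpha^2+z}\,\Big|\,\frac{\alpha^2-\beta^2}{\alpha^2+k}\right).
\ee
Here $\eK(m)$, $\eE(m)$ and $\eP(N|m)=\int_0^{\pi/2}d\theta\,(1-N\sin^2\theta)^{-1}(1-m\sin^2\theta)^{-1/2}$ are the complete elliptic integrals. At $\beta=0$, $\CL(0)$ means its limit $\pi r$. We will show that for every $0<n<1$ the equations
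\be\label{main1}
\ell=\CL(0)\, ,\qquad \frac1n=\frac{2\,\Omega(\kappa^2)}{\pi\kappa\alpha}\,\eP\left(-\frac{\beta^2}{\kappa^2}\,\Big|\,\frac{\beta^2}{\alpha^2}\right)
\ee
have exactly one solution with $\alpha>\beta\geq0$, and that
\be\label{main2}
\boxed{\;\tilde S_n=\frac c6\,\CL(\kappa^2)\, ,\qquad
\frac{\p S_n}{\p\ell}=\frac{c}{3\pi}\,\frac{n}{1-n}\,\frac{\kappa}{\beta}\left[\eK\Big(\frac{\beta^2}{\alpha^2}\Big)-\eE\Big(\frac{\beta^2}{\alpha^2}\Big)\right].\;}
\ee
The entropy $S_n$ vanishes as $\ell\to0$, and it is given explicitly in \eqref{Sn}.

Our tools come from surface theory. Conical points of constant curvature surfaces were studied through harmonic maps in \cite{GHM}. The uniqueness argument adapts a function introduced by Shiffman for minimal annuli \cite{Shiffman}; see \cite{LLS} for related maximal surfaces with conical points. The separation of variables is of the kind used by Abresch \cite{Abresch} and Hauswirth \cite{Haus}, and surfaces with planar and spherical curvature lines go back to Joachimsthal and Enneper \cite{Enneper}. What is new here is the solution of the replica boundary value problem, its action, and the resulting entropies.

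In section \ref{sec:bulk} we reconstruct the bulk geometry. In section \ref{sec:action} we evaluate its action and derive \eqref{main2}. Section \ref{sec:limits} treats special limits and compares them with the literature. We conclude in section \ref{sec:conc}.

\section{Reconstruction of the Bulk with a Finite Cut-off}\label{sec:bulk}

We set the AdS radius to one, so that $c=3/(2G_N)$ and $\epsilon=1$. Following \cite{LM,Dong}, we work with the quotient of a replica symmetric geometry, which makes sense for real $n$. The brane is the axis of the conical space
\be\label{cone}
ds^2=d\rho^2+\cosh^2\!\rho\,dt^2+\sinh^2\!\rho\,d\phi^2\, ,\qquad \phi\sim\phi+\Theta\, ,\qquad \Theta=\frac{2\pi}n\, .
\ee
By a \emph{saddle} we mean a compact region of \eqref{cone}, topologically a ball, with the following properties. It meets the axis in a segment, the brane. Its boundary, the wall, meets the axis only at the two ends of the brane. The wall is smooth elsewhere and has integrable extrinsic curvature $K$. Its induced metric $h_{ij}$ is that of the round sphere of radius $r$, with the two endpoints at distance $\ell$.

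The Gauss and Codazzi equations of the wall are
\be\label{GC}
\det K^i{}_j=\kappa^2\, ,\qquad \nabla_i(K^{ij}-Kh^{ij})=0\, .
\ee
With $8\pi G_NT^{ij}=K^{ij}-Kh^{ij}+h^{ij}$, these are the trace flow equation and the conservation law of the deformed theory \cite{DS}. The first equation makes $K_{ij}$ definite. It is positive at a point where $\rho$ is largest, and hence everywhere.

\paragraph{Reduction to the sinh-Gordon equation.}
Regard $K_{ij}$ as a second metric on the twice punctured sphere. By the first equation of \eqref{GC},
\be
\sqrt{\det K_{kl}}\,(K^{-1})^{ij}=\kappa^{-1}\sqrt h\,(Kh^{ij}-K^{ij})\, .
\ee
The second equation therefore says that the identity map from the metric $K_{ij}$ to the metric $h_{ij}$ is harmonic. Its energy is $\frac1{2\kappa}\int\sqrt h\,K$, which is finite.

The domain is conformal to a flat cylinder with coordinates $(u,v)$, where $u$ is periodic. Each end is either a puncture or a boundary circle. A harmonic map of finite energy extends smoothly over a puncture \cite{SU}. On a boundary circle our map is constant, and it is smooth up to that circle \cite{Qing}. The Hopf differential
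\be
Q=(h_{uu}-h_{vv}-2ih_{uv})(du+i\,dv)^2
\ee
is thus holomorphic and regular at punctures. It is real on boundary circles, where $h_{uu}=h_{uv}=0$. If there is a boundary circle then $Q\not\equiv0$, because a conformal map that is constant on a circle is constant.

If exactly one end were a puncture, $Q$ would extend by reflection to the Riemann sphere and would vanish, a contradiction (compare \cite{Lemaire}). If both ends are punctures, then $Q=0$ and $K_{ij}=\kappa h_{ij}$. The wall is then an ordinary round sphere in hyperbolic space, and $n=1$.

For $n\neq1$ the cylinder is therefore finite, $0<v<v_0$. The coefficient of $Q$ is holomorphic and real on both boundaries, so it is a constant. This constant is negative, and we rescale the coordinates to make it $-1$. Then
\be\label{forms}
h=\sinh^2\!\omega\,du^2+\cosh^2\!\omega\,dv^2\, ,\qquad K_{ij}dx^idx^j=\kappa\sinh\omega\cosh\omega\,(du^2+dv^2)\, ,
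\ee
where $\omega>0$ inside and $\omega=0$ on the boundary. These forms satisfy \eqref{GC} for any $\omega$. The remaining condition, that $h$ has curvature $k$, is
\be\label{shG}
\Delta\omega+k\sinh\omega\cosh\omega=0\, ,\qquad \Delta=\p_u^2+\p_v^2\, .
\ee
Odd reflection extends $\omega$ as a solution, so $\omega$ is analytic up to the boundary. Since it is positive and superharmonic, the Hopf lemma gives $\omega_v\neq0$ there.

\paragraph{Every solution separates.}
Let $y=\log\tanh(\omega/2)$. Equation \eqref{shG} becomes
\be\label{yeq}
\Delta y=\coth y\,\big(k+|\nabla y|^2\big)\, .
\ee
Applying $\p_u\p_v$, and using \eqref{yeq} to eliminate $\Delta y$, we get
\be
\Delta y_{uv}-2\coth y\,\nabla y\cdot\nabla y_{uv}=\big[k(1+\coth^2y)+(3-\coth^2y)|\nabla y|^2\big]\,y_{uv}\, .
\ee
For the Shiffman-type function $s=y_{uv}/\sinh y$ this reads
\be
\Delta s=\big(k+2|\nabla y|^2\big)\,s\, .
\ee
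Near $v=0$, $e^y$ is $v$ times a positive analytic function, so $y_{uv}$ is bounded and $s\to0$. The same holds at $v_0$. The maximum principle gives $s\equiv0$. Hence
\be\label{sep}
\tanh\frac\omega2=f(u)\,g(v)\, ,\qquad f>0\, ,\quad g(0)=0\, ,\quad g'(0)=1\, .
\ee

Substituting in \eqref{yeq} gives
\be\label{fg}
\frac{f''}f+\frac{g''}g+k+g^2(2f'^2-ff'')+f^2(2g'^2-gg'')+kf^2g^2=0\, .
\ee
As $v\to0$ this says that $f''/f+2f^2$ is constant. A positive periodic solution oscillates between two values $0<f_-\leq f_+$ and obeys the first of the equations
\be\label{odes}
f'^2=(f_+^2-f^2)(f^2-f_-^2)\, ,\qquad g'^2=1-(f_+^2+f_-^2+k)\,g^2+f_+^2f_-^2\,g^4\, .
\ee
If $g$ is defined by the second equation, direct substitution shows that \eqref{fg} holds. This is the only possible $g$, because the Cauchy data $\omega=0$, $\omega_v=2f$ determine an analytic solution of \eqref{shG}. The quartic for $g$ equals $-k/f_+^2<0$ at $g=1/f_+$. So $g$ turns around before $fg$ reaches $1$, and it returns to zero at a finite $v_0$. The function $\omega$ is regular and symmetric about $v_0/2$.

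It is convenient to define
\be
\alpha=f_++f_-\, ,\quad \beta=f_+-f_-\, ,\quad p=\frac{f'}f\, ,\quad q=\frac{g'}g\, ,\quad x=-p^2\, ,\quad w=q^2+k\, ,
\ee
and to write $A=\alpha^2$, $B=\beta^2$. Then $\omega_u=p\sinh\omega$ and $\omega_v=q\sinh\omega$. Equations \eqref{yeq} and \eqref{odes} give
\be\label{pq}
p'^2=\Omega(x)^2\, ,\qquad q'=-\Omega(w)\, ,\qquad \cosh\omega=\frac{\Omega(w)-p'}{w-x}\, ,\qquad 4f^2=A+B+2x-2p'\, .
\ee
In one period of $f$, the variable $p$ runs back and forth across $[-\beta,\beta]$. As $v$ goes from $0$ to $v_0$, the variable $q$ falls from $+\infty$ to $-\infty$.

\paragraph{The wall is the round sphere.}
The metric $h$ develops locally onto the round sphere. The developing map sends $v=0$ to a point. The curves of constant $u$ leave this point at unit speed, in a direction that turns at the rate $\omega_v=2f$. Over one period of $f$,
\be
\oint 2f\,du=2\int_{f_-^2}^{f_+^2}\frac{d(f^2)}{\sqrt{(f_+^2-f^2)(f^2-f_-^2)}}=2\pi\, .
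\ee
The intrinsic angle at an endpoint must be $2\pi$, so the circumference of the cylinder is exactly one period. For $\beta=0$, where $f$ is constant, the same condition fixes it to be $2\pi/\alpha$.

Conversely, with this circumference the developing map is single valued. After the two boundary circles are collapsed, it is a local homeomorphism between spheres, and hence a homeomorphism. Every pair $\alpha>\beta\geq0$ thus describes the round sphere with two marked points.

The curve of constant $u$ on which $f=f_-$ has $p=0$ and $p'=\alpha\beta=\Omega(0)$. It is a geodesic, since $\omega_u=0$ on it. By \eqref{pq} its length is $\CL(0)$, where
\be\label{Ldef}
\CL(z)=\int_{-\infty}^\infty\frac{\Omega(w)-\Omega(z)}{w-z}\,\frac{dq}{\Omega(w)}\, .
\ee
Since $\CL(0)\leq\int dq/w=\pi r$, this geodesic is minimizing, and $\ell=\CL(0)$.

To bring \eqref{Ldef} to the form \eqref{Legendre}, first take $z>k$, so that the principal value of $\int dq/(w-z)$ vanishes. Then set $q=\sqrt{k+A}\,\cot\theta$ and use the principal value identity $\eP(N|m)=\eK(m)-\eP(m/N|m)$ for $N>1$ \cite[\S19.6]{DLMF}. Smaller $z$ follow by analyticity.

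\paragraph{Embedding in the bulk.}
Realize hyperbolic space as $X\cdot X=-1$ in $\mathbb R^{3,1}$. Let $e_1,e_2$ be the unit tangents of the wall and $N$ its inward normal. The forms \eqref{forms} determine the wall up to an isometry, through
\be
\begin{aligned}
X_u&=\sinh\omega\,e_1\, , & X_v&=\cosh\omega\,e_2\, ,\\
\p_ue_1&=\sinh\omega\,(X-qe_2)+\kappa\cosh\omega\,N\, ,\quad & \p_ve_1&=p\sinh\omega\,e_2\, ,\\
\p_ue_2&=q\sinh\omega\,e_1\, , & \p_ve_2&=\sinh\omega\,(\kappa N-pe_1)+\cosh\omega\,X\, ,\\
N_u&=-\kappa\cosh\omega\,e_1\, , & N_v&=-\kappa\sinh\omega\,e_2\, .
\end{aligned}
\ee
These equations show that $P=\kappa e_1+pN$ depends only on $u$, that $C=qX-e_2$ depends only on $v$, and that $P\cdot C=0$. The vectors $C$ and $C_v$ are independent, so $P(u)$ stays in a fixed two-plane. Put
\be
M=P\cdot P=\kappa^2-x\, ,\qquad Y=M\cosh\omega+p'\, ,\qquad D=\Omega(\kappa^2)\, .
\ee
Then
\be\label{Gram}
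\kappa^{-2}\big[M\,P_u\cdot P_u-(P\cdot P_u)^2\big]=Y^2+M(q^2-1)\sinh^2\!\omega=D^2\, .
\ee
The first equality follows from the frame equations. For the second, note that the left side does not depend on $v$. At $v=0$ we have $q\sinh\omega=2f$, and \eqref{pq} gives $(M+p')^2+4Mf^2=(M+x+A)(M+x+B)=D^2$.

The two-plane is therefore spacelike. We choose the coordinates \eqref{cone} so that $(\sinh\rho,\phi)$ are polar coordinates of the projection of $X$ on it. This projection is fixed by $X\cdot P=0$ and $X\cdot P_u=-\kappa\sinh\omega$. The coordinate $t$ then follows from $\rho_v^2+\cosh^2\!\rho\,t_v^2=\cosh^2\!\omega$ and \eqref{Gram}. With a choice of orientations, the result is
\be\label{embed}
\sinh\rho=\frac{\sqrt M}{D}\sinh\omega\, ,\qquad \phi_u=\frac{\kappa D}M\, ,\qquad \phi_v=0\, ,\qquad \cosh^2\!\rho\;t_v=\frac{Y\cosh\omega}{D}\, .
\ee

Both endpoints lie on $\rho=0$. Their separation $L=\int t_v\,dv$ can be computed along any curve of constant $u$. On the curves with $p'=\Omega(x)$, where $-B<x\leq0$, it is
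\be\label{Lx}
L=\int_{-\infty}^\infty\frac{D\cosh\omega\,\big(M\cosh\omega+\Omega(x)\big)}{D^2+M\sinh^2\!\omega}\,\frac{dq}{\Omega(w)}\, ,\qquad \cosh\omega=\frac{\Omega(w)-\Omega(x)}{w-x}\, .
\ee
This integral is analytic in $x$ on the larger range $-B<x\leq\kappa^2$. Indeed $M\geq0$ there, and $\Omega'\geq1$ implies $\cosh\omega\geq1$, so the denominator is at least $D^2$. Being constant for $x\leq0$, the integral is constant on the whole range. At $x=\kappa^2$ we have $M=0$ and $\Omega(x)=D$, which gives
\be\label{L}
L=\CL(\kappa^2)>0\, .
\ee
The case $\beta=0$ follows by continuity. The endpoints are distinct, so the brane joining them must lie along $\rho=0$. The wall winds once around the brane, and the cone angle is therefore
\be\label{Theta}
\Theta=\kappa D\oint\frac{du}{\kappa^2-x}\, .
\ee
Setting $p=\beta\sin\psi$ turns this into the second equation of \eqref{main1}.

It remains to check that the wall is embedded. Since $\phi_u>0$, different curves of constant $u$ lie in different half-planes of \eqref{cone}. On the first half of such a curve $\omega$ increases, so $\rho$ and $Y$ increase. Hence $t_v$ changes sign at most once, from negative to positive. As $t$ goes from $0$ to $L/2$ on this half, it stays below $L/2$. The second half is the mirror image under $t\to L-t$. Each curve is therefore a simple arc, which together with the brane bounds a disc. These discs sweep out a saddle.

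\paragraph{Fixing the parameters.}
Differentiating \eqref{Ldef} gives
\be\label{dL}
\p_A\CL(z)=-\frac{\Omega(z)}{2(z+A)}\,b_A\, ,\qquad b_A=\int_{-\infty}^\infty\frac{dq}{(w+A)\,\Omega(w)}>0\, ,
\ee
and the same with $A\leftrightarrow B$. So for $\beta>0$ the length $\ell$ decreases strictly in both $\alpha$ and $\beta$. In \eqref{Theta}, the further substitution $\tan\chi=\sqrt{1+B/\kappa^2}\,\tan\psi$ gives
\be\label{chi}
\Theta=\int_0^{2\pi}d\chi\,\sqrt{\frac{A+\kappa^2}{A-p^2}}\, ,\qquad p^2=\frac{\kappa^2B\sin^2\chi}{\kappa^2+B\cos^2\chi}\, .
\ee
So $\Theta$ decreases strictly in $\alpha$ and increases strictly in $\beta$. Moreover $\Theta>2\pi$ always.

Fix $\ell<\pi r$. We have $\CL(0)=\pi r$ at $\beta=0$ and $\CL(0)=\pi/\sqrt{k+A}$ at $\beta=\alpha$. The equation $\CL(0)=\ell$ thus defines a decreasing function $\beta(\alpha)$ for $\alpha>\alpha_0=\sqrt{\pi^2/\ell^2-k}$, and $\Theta$ decreases strictly along this curve. As $\alpha\to\alpha_0$ we have $\beta\to\alpha_0$, and \eqref{chi} diverges. As $\alpha\to\infty$ we have $\Theta\to2\pi$. For $\ell=\pi r$ we must take $\beta=0$, and $\Theta=2\pi\sqrt{1+\kappa^2/A}$ covers the same range.

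We conclude that \emph{for every $r$ and every $0<\ell\leq\pi r$ there is exactly one saddle, up to isometry, when $0<n<1$, and there is none when $n>1$.} The signs of the derivatives also show that $(\Theta,\ell)$ are smooth coordinates on $\alpha>\beta>0$.

\section{Holographic Calculation of the R\'enyi Entropy}\label{sec:action}

We take the Einstein--Hilbert action with the Gibbons--Hawking term and the area counterterm, and no further subtraction. The curvature concentrated on the axis is omitted, as it is absent in the covering space \cite{LM}. On shell,
\be\label{action}
\log Z_n=-\frac{n}{8\pi G_N}\left[2\,\mathrm{Vol}-\int\sqrt h\,(K-1)\right].
\ee
For the smooth ball at $n=1$ this gives $\log Z_1=\frac c3(\arcsinh r+\kappa r^2-r^2)$, the normalization used in \cite{DS}.

Green's theorem in each half-plane of constant $\phi$, together with \eqref{embed}, gives
\be
2\,\mathrm{Vol}=\int\sinh^2\!\rho\;\phi_u\,t_v\,du\,dv=\kappa\int\Big(\cosh^2\!\omega+\frac{p'\cosh\omega}M\Big)du\,dv-\Theta L\, .
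\ee
From \eqref{forms}, $\int\sqrt h\,K=\kappa\int(\cosh^2\!\omega+\sinh^2\!\omega)\,du\,dv$. Hence
\be\label{logZ}
\log Z_n=\frac{nc}{12\pi}\big(\Theta L+J-4\pi r^2\big)\, ,\qquad J=\kappa\int\Big(\sinh^2\!\omega-\frac{p'\cosh\omega}M\Big)du\,dv\, .
\ee
Now insert \eqref{pq}. Terms odd in $p'$ cancel over a period, and we are left with
\be\label{J}
\begin{split}
J&=\kappa\int_{-\infty}^\infty\frac{dq}{\Omega(w)}\oint\frac{dp}{\Omega(x)}\;j\, ,\\
j&=\frac{(w+A)(x+B)+(w+B)(x+A)}{(w-x)^2}+\frac{(x+A)(x+B)}{(\kappa^2-x)(w-x)}\, .
\end{split}
\ee

Since the wall is singular where the brane meets it, we derive the area law of \cite{Dong} from this action instead of assuming it. Take the $p$ integral on a fixed thin contour around $[-\beta,\beta]$. We may then differentiate under the integral, and the integrand is symmetric in $A$ and $B$. Treating the two terms of $j$ in turn, we find
\be
\begin{split}
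\p_Aj-\frac j2\Big(\frac1{w+A}+\frac1{x+A}\Big)&=\frac1{2(w+A)}\left[\frac{A-B}{x+A}+\frac{x+B}{\kappa^2-x}\right]\\
&=\frac1{2(w+A)}\left[\frac{\kappa^2+B}{\kappa^2-x}-\frac{x+B}{x+A}\right].
\end{split}
\ee
The double integral for $\p_AJ$ therefore factorizes. The first term in the last bracket gives $\Theta$. For the second we use
\be\label{exact}
\frac d{du}\Big(\frac{pp'}{x+A}\Big)=A\,\frac{x+B}{x+A}+x\, ,
\ee
and define
\be\label{F}
F=\frac\kappa{\alpha\beta}\oint p^2\,du=\frac{4\kappa}\beta\left[\eK\Big(\frac BA\Big)-\eE\Big(\frac BA\Big)\right].
\ee
By \eqref{dL}, the result is
\be
\p_AJ=\frac{b_A}2\left[\frac{D\,\Theta}{\kappa^2+A}-\frac{\alpha\beta F}{A}\right]=-\Theta\,\p_AL+F\,\p_A\ell\, .
\ee
The same calculation holds for $\p_B$. We have obtained the first law
\be\label{first}
d(\Theta L+J)=L\,d\Theta+F\,d\ell\, .
\ee
With \eqref{logZ}, its two components are $\tilde S_n=L/(4G_N)$ and $\p_\ell\log Z_n=ncF/(12\pi)$. These are the two formulas \eqref{main2}. The R\'enyi entropy itself is
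\be\label{Sn}
S_n=\frac c{12\pi}\,\frac n{1-n}\Big[\Theta L+J-4\pi\big(\arcsinh r+\kappa r^2\big)\Big]\, ,
\ee
with $\Theta=2\pi/n$, $L=\CL(\kappa^2)$ and $J$ given by \eqref{J}.

Let us check that this branch joins the smooth ball at $n=1$. In that limit $\alpha\to\infty$ and \eqref{Ldef} becomes elementary:
\be\label{none}
\ell\to2r\arccot(\beta r)\, ,\qquad \coth\frac L2\to\sqrt{\kappa^2+B}\, .
\ee
At $\ell=\pi r$ we have $p=0$ and $L\to2\arcsinh r$. Also $J=\kappa\int\sinh^2\!\omega\,du\,dv\to4\pi\kappa r^2$. This is because $\sinh^2\!\omega$ differs from the area density $\sinh\omega\cosh\omega$ by at most $1/2$, while the coordinate area of the cylinder tends to zero. So $\log Z_n\to\log Z_1$ for antipodal points. The same holds for every $\ell$ by \eqref{first}, since $F=O(\beta/A)\to0$ uniformly on $[\ell,\pi r]$. Consequently
\be\label{average}
S_n=\frac n{1-n}\int_n^1\tilde S_m\,\frac{dm}{m^2}\, .
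\ee

Three general properties follow. First, $\Omega$ is concave, so $\CL(z)$ is decreasing and $L<\ell$. By \eqref{average}, $0<S_n<c\ell/6$. In particular $S_n\to0$ as $\ell\to0$.

Second, \eqref{dL} gives
\be\label{dLdA}
\frac{dL}{dA}\bigg|_\ell=-\frac{\kappa^2(A-B)}{2AD}\,b_A<0\, .
\ee
As $n$ increases with $A$ at fixed $\ell$, the modular entropy decreases strictly with $n$. This is the sign required of a positive density matrix.

Third, let $a_A=\oint du/(x+A)>0$. Equations \eqref{Theta}, \eqref{exact} and \eqref{F} give $\p_A\Theta=-\kappa Da_A/[2(\kappa^2+A)]$ and $\p_AF=-\kappa\alpha\beta\,a_A/(2A)$, and likewise for $B$ with the contour integral $a_B$. Hence
\be
\frac{dF}{dA}\bigg|_\Theta=\frac{\kappa^3(A-B)}{2\alpha\beta(\kappa^2+A)}\,a_A>0\, .
\ee
At fixed $\Theta$, $B$ increases with $A$ and $\ell$ decreases. So $S_n$ is an increasing and strictly concave function of $\ell$ on $(0,\pi r)$.

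\section{Special Limits and Comparison with Known Results}\label{sec:limits}

\paragraph{Antipodal points.}
For $\ell=\pi r$ we have $\beta=0$ and $A=\kappa^2n^2/(1-n^2)$. Equation \eqref{main2} becomes
\be
\tilde S_n=\frac c3\,\frac{1-n^2}{\sqrt{n^2+r^{-2}}}\;\eP\left(n^2\,\Big|\,\frac{r^2+1}{r^2+n^{-2}}\right),
\ee
which is equation (3.18) of \cite{DS}.

\paragraph{The limit $n\to0$.}
Here $\alpha-\beta\to0$, so $\Omega$ becomes linear and $\CL(z)$ becomes independent of $z$. Thus $L\to\ell$. Restoring units,
\be
S_0=\frac{c\,\ell}{6\epsilon}=\sqrt{\frac{2\pi c}{3\mu}}\;\ell\, .
\ee
The volume law found in \cite{DS} for half of the circle holds, with the same coefficient, for every shorter interval.

\paragraph{The limit $n\to1$.}
Let $d=2r\sin(\ell/2r)$ be the chord length and let $\beta_0=r^{-1}\cot(\ell/2r)$, so that $k+\beta_0^2=4/d^2$. By \eqref{none}, $\beta\to\beta_0$ and
\be\label{RT}
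S_{EE}=\frac c3\arcsinh\frac d{2\epsilon}\, .
\ee
This is the Ryu--Takayanagi value with finite cut-off \cite{Gri,LLST}. On the plane its first two terms at large $\ell$ are $\frac c3\log\frac\ell\epsilon+\frac{\mu c^2}{72\pi\ell^2}$, the entanglement entropy found in \cite{AFH}.

The approach to this limit is not analytic. The substitution $q=\sqrt{k+A}\,\cot\theta$ gives
\be\label{bA}
b_A=\frac{2}{(k+A)^{3/2}}\,\frac{\eK(m)-\eE(m)}m\, ,\qquad m=\frac{A-B}{A+k}\, ,
\ee
so $b_A=A^{-3/2}(\log A+O(1))$ at large $A$. From \eqref{chi}, $1/n=1+\kappa\sqrt{\kappa^2+B}/(2A)+O(A^{-2})$. From \eqref{dL}, $dB/dA=O(A^{-2}\log A)$ at fixed $\ell$. Inserting these in \eqref{dLdA}, we obtain
\be\label{capacity}
-n\,\p_n\tilde S_n=\frac c6\,\frac{\sqrt{1+\epsilon^2/r^2}}{1+4\epsilon^2/d^2}\,\log\frac1{1-n}+O(1)\, .
\ee
At $n=1$ the left side is the capacity of entanglement, whose calculation was proposed in \cite{AFH}. At leading order in $c$, the wall makes the entropy finite but leaves the capacity infinite.

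\paragraph{Small deformation.}
Restore $\epsilon$, so that $\kappa^2=k+\epsilon^{-2}$ and both formulas in \eqref{main2} acquire a factor $1/\epsilon$. Keep $r$, $\ell$ and $n$ fixed, and write
\be
\nu=\frac1{n^2}-1\, ,\qquad \frac1A=\nu\epsilon^2\tau\, .
\ee
Equation \eqref{chi} is analytic in $(\epsilon^2,\tau,\beta)$, and at $\epsilon=0$ it reduces to $\tau=1$. Integrating \eqref{dL} from $A=\infty$, with the help of \eqref{bA}, gives
\be\label{ella}
\ell=2r\arccot(\beta r)+\beta\int_0^{1/A}\frac{da}{(1+ka)^{3/2}}\,\frac{\eK(m)-\eE(m)}m\, ,\qquad m=\frac{1-Ba}{1+ka}\, .
\ee
Near $m=1$, both $\eK$ and $\eE$ are an analytic function plus $\log(1-m)$ times an analytic function \cite[\S19.12]{DLMF}. The right side of \eqref{ella} is therefore analytic in $\tau$, $\beta$ and the two small variables $\epsilon^2$ and $\epsilon^2\log(\nu\epsilon^2/d^2)$. The Jacobian of the two equations with respect to $(\tau,\beta)$ is nonzero when these variables vanish. By the implicit function theorem, $\tau$, $\beta$ and $\p_\ell S_n$ are convergent double power series in them.

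Using $\eK-\eE\simeq\log(4/\sqrt{1-m})-1$, the first terms are
\be
\tau\simeq1-\epsilon^2\Big(k+\frac{1+\nu}2\beta_0^2\Big)\, ,\qquad
\beta\simeq\beta_0\left[1+\frac{2\nu\epsilon^2}{d^2}\Big(\log\frac{2d}{\epsilon\sqrt\nu}-\frac12\Big)\right].
\ee
At small argument, $\eK(m)-\eE(m)=\frac\pi4m(1+\frac38m+\cdots)$. Equation \eqref{main2} then gives
\be\label{pert}
\frac{\p S_n}{\p\ell}=\frac c{12}\Big(1+\frac1n\Big)\beta_0\left[1-\frac{2\epsilon^2}{d^2}-\frac{\nu\epsilon^2\beta_0^2}8+\frac{2\nu\epsilon^2}{d^2}\Big(\log\frac{2d}{\epsilon\sqrt\nu}-\frac12\Big)+O(\epsilon^4\log^2\epsilon)\right].
\ee
The leading term is the derivative of the CFT answer $\frac c6(1+\frac1n)\log d$.

\paragraph{The plane.}
To compare with earlier first-order work, let $r\to\infty$. For $\beta>0$, equations \eqref{main1} and \eqref{main2} are regular at $k=0$, and the monotonicity argument of section \ref{sec:bulk} still applies. The limit is thus obtained by setting $k=0$. The R\'enyi version of the entropic c-function becomes
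\be\label{cfun}
\ell\,\frac{\p S_n}{\p\ell}=\frac c6\Big(1+\frac1n\Big)\left[1-\frac{2\epsilon^2}{\ell^2}+\frac{2\nu\epsilon^2}{\ell^2}\Big(\log\frac{2\ell}{\epsilon\sqrt\nu}-\frac34\Big)+\cdots\right].
\ee
So $S_n$ contains the term
\be
\frac c6\,\frac{(n-1)(n+1)^2}{n^3}\,\frac{\epsilon^2}{\ell^2}\,\log\frac\ell\epsilon\, .
\ee
This agrees with the logarithm found in conformal perturbation theory, in the infinite-size limit of equation (2.39) of \cite{CCH}, where the coupling is $\mu/4\pi^2$.

The action of \cite{AFH} corresponds instead to the bracket $1-2\epsilon^2/(n\ell^2)$ in \eqref{cfun}, which agrees with ours only at $n=1$. That calculation uses a different subtraction and removes discs of size $\epsilon$ around the endpoints. At such distances all orders in $\mu$ are comparable when $n\neq1$.

For $n<1$ the c-function \eqref{cfun} approaches its CFT value from above. By concavity it is at most $S_n$, so it vanishes as $\ell\to0$. It is therefore not monotonic, in contrast with the case $n=1$.

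\section{Conclusion}\label{sec:conc}

We have solved the cosmic brane problem for an arbitrary interval on a spherical Dirichlet wall in AdS$_3$. Although the wall has no rotational symmetry, a maximum principle forces its shape to separate into two elliptic functions. The length of the interval and the length of the brane are then two values of one function, $\CL(0)$ and $\CL(\kappa^2)$. Direct evaluation of the action gives the R\'enyi entropy for all $\mu>0$ and $0<n<1$, and it confirms the cosmic brane area law at finite cut-off.

These are results of classical gravity for the replica symmetric saddles defined in section \ref{sec:bulk}. We have not considered other topologies or $1/c$ corrections. For $n>1$ we showed that no real saddle of this kind exists, which extends the rotationally symmetric argument of \cite{DS}. The series \eqref{pert} can be continued to $n>1$. It becomes complex for $\mu>0$, and it is real for $\mu<0$, because $\nu\epsilon^2$ is then positive. We have not determined which of these continuations contribute to the path integral.

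The wall solution \eqref{sep} does not involve the bulk cosmological constant, so it should also be useful for the de Sitter deformations of \cite{LLST}. For several intervals, or at finite temperature, the Hopf differential has zeros and our separation argument no longer applies. Those cases need a different method.

\begin{thebibliography}{99}
\bibitem{Zam} A.~B.~Zamolodchikov, ``Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory,'' hep-th/0401146.
\bibitem{SZ} F.~A.~Smirnov and A.~B.~Zamolodchikov, ``On space of integrable quantum field theories,'' arXiv:1608.05499.
\bibitem{CNST} A.~Cavagli\`a, S.~Negro, I.~M.~Sz\'ecs\'enyi and R.~Tateo, ``$T\bar T$-deformed 2D quantum field theories,'' arXiv:1608.05534.
\bibitem{MMV} L.~McGough, M.~Mezei and H.~Verlinde, ``Moving the CFT into the bulk with $T\bar T$,'' arXiv:1611.03470.
\bibitem{DS} W.~Donnelly and V.~Shyam, ``Entanglement entropy and $T\bar T$ deformation,'' arXiv:1806.07444.
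\bibitem{Gri} S.~Grieninger, ``Entanglement entropy and $T\bar T$ deformations beyond antipodal points from holography,'' arXiv:1908.10372.
\bibitem{LLST} A.~Lewkowycz, J.~Liu, E.~Silverstein and G.~Torroba, ``$T\bar T$ and EE, with implications for (A)dS subregion encodings,'' arXiv:1909.13808.
\bibitem{LM} A.~Lewkowycz and J.~Maldacena, ``Generalized gravitational entropy,'' arXiv:1304.4926.
\bibitem{Dong} X.~Dong, ``The gravity dual of R\'enyi entropy,'' arXiv:1601.06788.
\bibitem{AFH} K.~Allameh, A.~Faraji Astaneh and A.~Hassanzadeh, ``Aspects of holographic entanglement entropy for $T\bar T$-deformed CFTs,'' arXiv:2111.11338.
\bibitem{CCH} B.~Chen, L.~Chen and P.-X.~Hao, ``Entanglement entropy in $T\bar T$-deformed CFT,'' arXiv:1807.08293.
\bibitem{JKN} H.-S.~Jeong, K.-Y.~Kim and M.~Nishida, ``Entanglement and R\'enyi entropy of multiple intervals in $T\bar T$-deformed CFT and holography,'' arXiv:1906.03894.
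\bibitem{LWX} W.-X.~Lai, H.~Wang and Y.~Xu, ``Non-perturbative aspects of entanglement structures in $T\bar T$-deformed CFTs,'' arXiv:2507.15220.
\bibitem{GHM} J.~A.~G\'alvez, L.~Hauswirth and P.~Mira, ``Surfaces of constant curvature in $\mathbb R^3$ with isolated singularities,'' arXiv:1007.2523.
\bibitem{Shiffman} M.~Shiffman, ``On surfaces of stationary area bounded by two circles, or convex curves, in parallel planes,'' Ann.\ of Math.\ \textbf{63} (1956) 77.
\bibitem{LLS} F.~J.~L\'opez, R.~L\'opez and R.~Souam, ``Maximal surfaces of Riemann type in Lorentz--Minkowski space $\mathbb L^3$,'' Michigan Math.\ J.\ \textbf{47} (2000) 469.
\bibitem{Abresch} U.~Abresch, ``Constant mean curvature tori in terms of elliptic functions,'' J.\ Reine Angew.\ Math.\ \textbf{374} (1987) 169.
\bibitem{Haus} L.~Hauswirth, ``Generalized Riemann minimal surfaces examples in three-dimensional manifolds products,'' math/0507187.
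\bibitem{Enneper} A.~Enneper, \emph{Untersuchungen \"uber die Fl\"achen mit planen und sph\"arischen Kr\"ummungslinien}, G\"ottingen (1878).
\bibitem{SU} J.~Sacks and K.~Uhlenbeck, ``The existence of minimal immersions of 2-spheres,'' Ann.\ of Math.\ \textbf{113} (1981) 1.
\bibitem{Qing} J.~Qing, ``Boundary regularity of weakly harmonic maps from surfaces,'' J.\ Funct.\ Anal.\ \textbf{114} (1993) 458.
\bibitem{Lemaire} L.~Lemaire, ``Applications harmoniques de surfaces riemanniennes,'' J.\ Differential Geom.\ \textbf{13} (1978) 51.
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, chapter 19, \texttt{dlmf.nist.gov}.
\end{thebibliography}

\end{document}
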